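# Strong-repulsion solution for any number of trapped quantum particles with finite-range soft-core interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional model of two trapped particles with a rectangular repulsion of height $V$ and range $a$ is extended to $N$ bosons or fermions with any number of internal states. It is proved that for strong repulsion the hard-rod levels split according to a Heisenberg chain with couplings $J_k=P_k/[\sqrt V\sinh(2a\sqrt V)]$, where $P_k$ is the force between neighboring rods. The formula is asymptotically exact at any range, although the splitting is exponentially small. It reduces to the known contact result for $a\to0$ and extends to cores of other shapes. For the ground state in a harmonic trap, $P_k=ak(N-k)/2$ with a relative error of at most $7.5(Na^4)^{-1/3}$. Crystallization is established for all $N$: the bosonic and fermionic single-particle density matrices of the rods differ by at most $2/\sinh(a^2/4)$ in trace norm.

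## Introduction

Much of the theory of trapped few-body systems rests on the solution of Busch *et al.* [1] for two atoms with contact forces. Kościk and Sowiński [2] replaced the contact force by a rectangular barrier and solved the two-particle problem in one dimension, and later in two [3]. In one dimension they showed that bosonic and fermionic levels merge at infinite repulsion, as the Girardeau mapping requires [4]. They also observed that for long ranges the pair crystallizes and its single-particle properties lose their dependence on statistics. Their method separates one relative coordinate, so it is restricted to two particles.

For more particles, the approach to this degeneracy is understood in several other regimes. For contact forces, perturbation theory in the inverse coupling gives a spin chain [5–7], whose couplings in a harmonic trap are well approximated by a parabola [8]. For dilute gases, Agerskov, Reuvers and Solovej [9,10] related the ground-state energy to the even and odd scattering lengths and to a spin chain. For Coulomb crystals, exchange constants have been calculated semiclassically [11,12]. The first two approaches need a range much shorter than the distance between particles, and the third concerns a smooth long-range force. They do not cover cores that fill a finite fraction of the cloud. There the splitting is smaller than every power of $1/V$, while the common shift of the levels is of order $V^{-1/2}$.

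Here we solve the strong-repulsion problem for every particle number and every range, obtaining both the exponent and the prefactor of the splitting. We then bound the couplings and the degree of crystallization in a harmonic trap, uniformly in $N$. The derivation combines Herring's surface-integral formula [13], also used in [12], with a differential inequality of the Hoffmann-Ostenhof type [14]. Its main step is to show that, inside a core, the many-body wave function factorizes with a small *relative* error.

## 1. The Model

In oscillator units the Hamiltonian of $N\ge2$ particles is

$$
\mathcal H=-\frac12\sum_{i=1}^N\frac{\partial^2}{\partial x_i^2}+W(x)+\sum_{i<j}\mathcal V(x_i-x_j).\tag{1}
$$

The model of [2] has $N=2$, $W=\frac12\sum_i x_i^2$ and

$$
\mathcal V(r)=\begin{cases}V,&|r|<a,\\0,&|r|\ge a.\end{cases}\tag{2}
$$

Until we specialize to the harmonic trap, $W$ may be any continuous, symmetric, non-negative, polynomially bounded function that tends to infinity with $|x|$. The core $\mathcal V$ may be any non-zero, bounded, even, non-negative function that vanishes for $|r|\ge a$.

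Each particle has $\nu\ge1$ internal states, called spin. Interchanging $x_k$ and $x_{k+1}$ acts on a wave function as $\eta\Pi_k$. Here $\Pi_k$ swaps the two spins, and $\eta=1$ for bosons, $\eta=-1$ for fermions. A state is therefore fixed by its values in the sector $\mathcal C=\{x_1<\dots<x_N\}$, on which we normalize it. All eigenfunctions are chosen real.

Let $f_+$ and $f_-$ be the even and odd solutions of

$$
f_\pm''=\mathcal Vf_\pm,\qquad f_\pm(r)=r-a_\pm\quad\text{for }r\ge a.\tag{3}
$$

This defines the scattering lengths $a_\pm$. Both functions are positive and non-decreasing for $r>0$. Their Wronskian is constant, so

$$
f_+(0)f_-'(0)=a_--a_+\equiv2\epsilon>0,\tag{4}
$$

and $a_+<a_-\le a$. For the barrier (2), with $\kappa=\sqrt V$,

$$
a_+=a-\frac{\coth\kappa a}{\kappa},\qquad a_-=a-\frac{\tanh\kappa a}{\kappa},\qquad \epsilon=\frac1{\kappa\sinh2\kappa a}.\tag{5}
$$

By the *strong-repulsion limit* we mean any sequence of cores, with $N$, $\nu$ and $W$ fixed, such that

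1. $a\to a_0\in[0,\infty)$ and $a-a_+\to0$;
2. $\inf_{|r|\le r_0}\mathcal V(r)\to\infty$ for every $0<r_0<a_0$.

For (2) this means $a\to a_0$ and $\kappa\tanh\kappa a\to\infty$. It includes $V\to\infty$ at fixed range.

The limiting *hard-rod problem* is $-\frac12\Delta+W$ with Dirichlet conditions on

$$
\mathcal D=\{x:\ x_{k+1}-x_k>a_0,\ k=1,\dots,N-1\}.
$$

Its spectrum is discrete and its ground state is non-degenerate.

For a chosen pair we use the relative position $r$ and the collective variable $y$, which consists of the pair's center $R$ and the other $N-2$ positions. Then $dx=dr\,dy$. Let $F_k$ be the face of $\mathcal D$ on which $r=x_{k+1}-x_k=a_0$. For a normalized hard-rod eigenfunction $\Phi$ we define

$$
P_k=\int_{F_k}(\partial_r\Phi)^2\,dy.\tag{6}
$$

This is the mean force between rods $k$ and $k+1$, as Eq. (19) will confirm. Our aim is to express the spectrum of (1) through these forces.

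## 2. The Eigenproblem

Eigenfunctions of (1) decay exponentially [15]. Hence $W\psi\in L^2$ and $\psi\in H^2(\mathbb R^N)$. In particular, $r\mapsto\psi(r,\cdot)$ is continuously differentiable with values in $L^2(dy)$. We denote the norm and scalar product of that space by $\|\cdot\|$ and $(\cdot,\cdot)$.

Hard-rod eigenfunctions have the same regularity. The shift $x_j\to x_j-ja_0$ maps $\mathcal D$ onto $\mathcal C$. The antisymmetric continuation of the shifted $\Phi$ is then an eigenfunction on $\mathbb R^N$ for a continuous, confining, polynomially bounded potential.

We also use the trace inequality

$$
\|v(r,\cdot)\|^2\le2\|v\|_{L^2(\mathbb R^N)}\|\partial_rv\|_{L^2(\mathbb R^N)}.
$$

It shows that a sequence bounded in $H^1$ and convergent in $L^2$ converges on every hyperplane of fixed $r$.

**Lemma 1.** *In the strong-repulsion limit the ordered eigenvalues of $\mathcal H$ converge to the hard-rod eigenvalues, each repeated $\nu^N$ times. Along a subsequence, orthonormal eigenfunctions converge in $L^2$ to orthonormal spin-valued hard-rod eigenfunctions, extended by zero to $\mathcal C\setminus\mathcal D$.*

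*Proof.* A smooth function with compact support in $\mathcal D$, continued by symmetry, does not feel the interaction once $a$ is close to $a_0$. By the min–max principle, the upper limit of each eigenvalue is at most the corresponding hard-rod value.

A normalized sequence of bounded energy is bounded in $H^1$. Since $W$ is confining, it has a subsequence converging in $L^2$. If $a_0>0$, condition 2 makes the limit vanish wherever two particles are closer than $a_0$. If $a_0=0$, we use the identity

$$
\int_0^a(v'^2+\mathcal Vv^2)\,dr=\int_0^af_+^2\big[(v/f_+)'\big]^2dr+\frac{v(a)^2}{a-a_+}.
$$

Integrated over $y$, it gives $\|\psi(a,\cdot)\|\to0$. The $H^1$ bound gives $\|\psi(a,\cdot)-\psi(0,\cdot)\|=O(\sqrt a)$. In both cases the limit obeys the Dirichlet condition on $\mathcal D$.

Testing the eigenequation with compactly supported functions shows that limits of eigenfunctions are hard-rod eigenfunctions. They remain orthonormal, which gives the opposite inequality for the eigenvalues. ∎

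Lemma 1 does not resolve the exponentially small tails that cause exchange. To describe them, consider a sequence of scalar solutions of $\mathcal H\psi=E\psi$ with $E\le\bar E$, all even or all odd under the interchange of one chosen pair. Suppose that $\psi\to\psi_0$ in $L^2$, where in each ordering of the particles $\psi_0$ is a hard-rod eigenfunction or zero. Put

$$
G_\delta=\frac{\psi_0(a_0+\delta,\cdot)}{\delta},\qquad G=\lim_{\delta\downarrow0}G_\delta.\tag{7}
$$

This limit exists in $L^2(dy)$. In an ordering where the two particles are neighbors, $\psi_0$ is the restriction of an $H^2$ function vanishing at $r=a_0$, so the quotient tends to $\partial_r\psi_0$ on the corresponding face. For $a_0>0$ the other orderings do not contribute when $\delta<a_0$. For $a_0=0$ each of them contributes a convergent quotient multiplied by an indicator function that tends to zero almost everywhere.

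Thus $G$ equals $\partial_r\psi_0$ on the union of these faces,

$$
F=\{y:\ |x_j-R|>3a_0/2,\ |x_j-x_l|>a_0\ \text{for the remaining particles } j\ne l\},
$$

and vanishes elsewhere.

**Lemma 2.** *Let $f=f_+$ in the even case and $f=f_-$ in the odd case, and put $\chi(r)=\psi(r,\cdot)/f(r)$. Then*

$$
\sup_{0\le r\le a}\|\chi(r)-G\|\longrightarrow0.\tag{8}
$$

*In the odd case $\chi(0)$ means $\partial_r\psi(0,\cdot)/f_-'(0)$.*

*Proof.* Fix a small $\delta>0$ and set $b=a_0+\delta$. Eventually $a<b$ and $f(b)\to\delta$, so

$$
\chi(b)\to G_\delta\quad\text{in }L^2(dy).\tag{9}
$$

We carry this information from $r=b$ into the core.

*Step 1: a two-body estimate.* Define

$$
q_\pm(r)=\frac1{f_\pm(r)^2}\int_0^rf_\pm(s)^2\,ds,\qquad \tau=\int_0^bq_+(r)\,dr.
$$

By (4) the ratio $f_-/f_+$ increases, so $q_-\le q_+$. Also $q_+(0)=0$ and $q_+'=1-2q_+f_+'/f_+\le1$.

If $\mathcal V\ge\beta^2$ on $[0,r_0]$, then $p=f_+'/f_+$ satisfies $p'\ge\beta^2-p^2$ with $p(0)=0$. Hence $p\ge\beta\tanh\beta r$ on this interval, and

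$$
q_+(r)\le\frac{1}{\cosh^2\beta r}\int_0^r\cosh^2\beta s\,ds\le\frac1\beta .
$$

By condition 2, $q_+\to0$ uniformly on $[0,r_0]$ for every $r_0<a_0$. Together with $q_+'\le1$, which alone suffices if $a_0=0$, this gives

$$
\limsup\tau\le\delta^2/2.\tag{10}
$$

*Step 2: the norm.* Write $\mathcal H=-\partial_r^2+\mathcal V(r)+\mathcal K(r)$. The operator $\mathcal K(r)\ge0$ acts on $y$ and contains the remaining kinetic energy, the trap and all other interactions. By (3),

$$
(f^2\chi')'=f^2\,[\mathcal K(r)-E]\,\chi.\tag{11}
$$

For either parity, $\chi$ is continuous at $r=0$, and $f^2\chi'=f\,\partial_r\psi-f'\psi$ vanishes there. The function $M(r)=\|\chi(r)\|^2$ satisfies, almost everywhere,

$$
(f^2M')'=2f^2\|\chi'\|^2+2f^2\big(\chi,[\mathcal K-E]\chi\big)\ge-2\bar Ef^2M .
$$

Let $M_*=\max_{[0,b]}M$. Integration from $0$ gives $M'\ge-2\bar Eq_+M_*$. A second integration, from $r$ to $b$, gives $M_*\le M(b)+2\bar E\tau M_*$. By (9) and (10), for $\bar E\delta^2<1$,

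$$
\limsup M_*\le\frac{\|G_\delta\|^2}{1-\bar E\delta^2}.\tag{12}
$$

Letting $\delta\to0$ yields $\limsup\,\sup_{0\le r\le a}\|\chi(r)\|\le\|G\|$.

*Step 3: the shape.* Take $\phi\in C_c^\infty(F)$. For small $\delta$ and sufficiently far along the sequence, no other pair interacts when $y\in\operatorname{supp}\phi$ and $0\le r\le b$. Therefore $\|[\mathcal K(r)-E]\phi\|\le C_\phi$, with a constant independent of the core and of $\delta$. Projecting (11) on $\phi$ and integrating twice, we find

$$
|(\phi,\chi(r)-\chi(b))|\le C_\phi\,\tau\sqrt{M_*},\qquad0\le r\le b .
$$

We take the limit along the sequence and then let $\delta\to0$. By (9), (10) and (12), $(\phi,\chi(r))\to(\phi,G)$ uniformly for $0\le r\le a$.

Such functions $\phi$ approximate $G$ in norm, and $\chi$ is bounded. Hence $(G,\chi(r))\to\|G\|^2$ uniformly. Together with Step 2 this gives

$$
\|\chi(r)-G\|^2=\|\chi(r)\|^2-2(G,\chi(r))+\|G\|^2\to0
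$$

uniformly on $[0,a]$. ∎

Configurations in which three or more cores overlap enter this proof only through $\mathcal K\ge0$. They need no separate estimate.

## Spectral properties

Let $\mathcal E$ be a non-degenerate hard-rod level, for example the ground level, with eigenfunction $\Phi$ and forces (6). By Lemma 1, one level $E_B$ of spinless bosons tends to $\mathcal E$. So do exactly $\nu^N$ levels $E_1\le\dots\le E_{\nu^N}$ of the particles with spin.

**Theorem 1.** *Let $\lambda_1\le\dots\le\lambda_{\nu^N}$ be the eigenvalues of the spin chain*

$$
h=\sum_{k=1}^{N-1}P_k\,(1-\eta\Pi_k).\tag{13}
$$

*In the strong-repulsion limit*

$$
E_j=E_B+\frac{a_--a_+}{2}\,\big[\lambda_j+o(1)\big].\tag{14}
$$

*Every limit point of the $j$-th eigenfunction has the form $\Phi\,c$ on $\mathcal C$, with $hc=\lambda_jc$. For the rectangular barrier the exchange couplings $J_k=\epsilon P_k$ are*

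$$
J_k=\frac{P_k}{\sqrt V\,\sinh(2a\sqrt V)}.\tag{15}
$$

*Proof.* Let $\Psi$ be the spinless bosonic eigenfunction, and let $\psi$ be one of the $\nu^N$ eigenfunctions, with energy $E$. Along a subsequence, $\Psi\to\Phi$ for a suitable choice of sign and $\psi\to\Phi c$, where $c$ is a unit spin vector.

Apply Green's identity in $\mathcal C$. On the wall $S_k$ where $x_k=x_{k+1}$, the outward derivative is $-\sqrt2\,\partial_r$ and the surface element is $\sqrt2\,dy$. The symmetry of $\Psi$ gives $\partial_r\Psi=0$ there. We obtain the exact relation

$$
(E-E_B)\int_{\mathcal C}\Psi\psi\,dx=\sum_{k=1}^{N-1}\int_{S_k}\Psi\,\partial_r\psi\,dy.\tag{16}
$$

Only the part of $\psi$ that is odd in $r$ contributes to the $k$-th term. This part is $\frac12(1-\eta\Pi_k)\psi$, and each of its spin components solves the eigenequation. We apply Lemma 2 to these components and to $\Psi$. Since $S_k\cap F=F_k$ as sets of values of $y$, we have in $L^2(S_k)$

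$$
\frac{\Psi}{f_+(0)}\to\mathbf 1_{F_k}\partial_r\Phi,\qquad
\frac{\partial_r\psi}{f_-'(0)}\to\mathbf 1_{F_k}\partial_r\Phi\;\tfrac12(1-\eta\Pi_k)c ,
$$

where $\partial_r\Phi$ is taken at $r=a_0$. By (4), Eq. (16) becomes

$$
\frac{E-E_B}{\epsilon}\,[c+o(1)]=hc+o(1).
$$

Thus $(E-E_B)/\epsilon$ converges to an eigenvalue of $h$ with eigenvector $c$. The $\nu^N$ limiting vectors are orthonormal, so they exhaust the spectrum of $h$ with its multiplicities. The argument applies to every subsequence, which proves (14). Equation (15) follows from (5). ∎

For spinless fermions $1-\eta\Pi_k=2$. The degeneracy found in [2] is therefore approached, for every $N$ and every fixed $a>0$, as

$$
E_F-E_B=\frac{4\,e^{-2a\sqrt V}}{\sqrt V}\sum_{k=1}^{N-1}P_k\,[1+o(1)].\tag{17}
$$

The common shift of the levels follows from the same lemma. At fixed $a=a_0$, Green's identity on $\mathcal D$ reads

$$
(\mathcal E-E_B)\int_{\mathcal D}\Psi\Phi\,dx=\sum_k\int_{F_k}\Psi\,\partial_r\Phi\,dy .
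$$

Using (8) at $r=a$, we get $E_B=\mathcal E-(a-a_+)\big[\sum_kP_k+o(1)\big]$.

Degenerate hard-rod levels can also be treated. Let $\mathcal E$ have multiplicity $d$. Pass to a subsequence along which the $d$ spinless bosonic eigenfunctions $\Psi_m$, with energies $E_{B,m}$, converge to $\Phi_m$. Define $P_k^{mm'}=\int_{F_k}\partial_r\Phi_m\,\partial_r\Phi_{m'}\,dy$. Then the $d\nu^N$ levels agree up to $o(\epsilon)$ with the eigenvalues of

$$
A^{mm'}=E_{B,m}\,\delta_{mm'}+\epsilon\sum_kP_k^{mm'}(1-\eta\Pi_k).
$$

To see this, collect the overlaps $\int_{\mathcal C}\Psi_m\psi_j$ in a square matrix $Q$ and the exact energies in a diagonal matrix $\Lambda$. Equation (16) and Lemma 2 give $AQ=Q\Lambda+o(\epsilon)$, and Lemma 1 gives $Q^TQ\to1$. Since $Q^TAQ$ is symmetric, $[Q^TQ,\Lambda]=o(\epsilon)$. The power series of $S=(Q^TQ)^{1/2}$ then gives $[S,\Lambda]=o(\epsilon)$. The orthogonal matrix $O=QS^{-1}$ therefore satisfies $O^TAO=\Lambda+o(\epsilon)$, and Weyl's inequality proves the claim.

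## Contact interactions limit

Put $g=2aV$ and let $a\to0$. The strong-repulsion conditions then hold whenever $g\to\infty$, and (15) takes the form

$$
J_k=\frac{P_k}{g}\;\frac{\sqrt{2ga}}{\sinh\sqrt{2ga}}.\tag{18}
$$

Here $P_k$ is calculated from the free-fermion wave function. For $ga\to0$ the last factor tends to one, and the couplings of [5–7] are recovered. For two particles in the harmonic trap, $P_1=\sqrt{2/\pi}$ and $E_F-E_B\simeq\sqrt{8/\pi}/g$, in agreement with [1,8].

Equation (18) also shows when the contact description fails. The relevant parameter is $ga$. However short the range, the contact model overestimates the exchange by an exponentially large factor once $g\gg1/a$.

## Crystal limit

From now on $W=\frac12\sum_ix_i^2$, and $\Phi$ is the hard-rod ground state with $a_0=a>0$. Averages over $\Phi^2$ are denoted by $\langle\cdot\rangle$.

We first use the standard balance of forces. Multiply the eigenequation by $\partial_j\Phi$ and integrate over $\mathcal D$. Since $\Phi$ vanishes on the boundary,

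$$
\langle x_j\rangle=-\frac12\int_{\partial\mathcal D}(\partial_n\Phi)^2n_j\,dS=P_{j-1}-P_j,\qquad P_0=P_N=0,\tag{19}
$$

where $n$ is the outward normal. In terms of the gaps $s_k=x_{k+1}-x_k-a\ge0$, this gives $2P_k-P_{k-1}-P_{k+1}=a+\langle s_k\rangle$. The solution is

$$
P_k=\frac a2k(N-k)+\sum_{l=1}^{N-1}\frac{\min(k,l)\,[N-\max(k,l)]}{N}\,\langle s_l\rangle.\tag{20}
$$

The first term is the force in a classical close-packed chain. The quantum correction can be bounded for all $N$ at once.

**Theorem 2.** *For all $N\ge2$, $a>0$ and $1\le k<N$,*

$$
1\le\frac{P_k}{\frac a2k(N-k)}\le1+\theta,\qquad\theta=\frac{7.5}{(Na^4)^{1/3}}.\tag{21}
$$

*Proof.* The lower bound follows from (20). Each coefficient in the sum is at most $k(N-k)/N$, so it remains to bound $\sum_l\langle s_l\rangle$. We do this by adding rods one at a time.

For $n$ rods, remove the center of mass $\bar x_n$. Let $e_n$ and $\Phi_n$ be the ground-state energy and wave function of the relative motion. Let $Z_n=x_n-\bar x_n$, and let $z_n$ be its root-mean-square value in that state. We set $e_1=z_1=0$.

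Introduce the Jacobi coordinate $\xi=x_n-\bar x_{n-1}$ and $\mu=(n-1)/n$, so that $Z_n=\mu\xi$. The relative Hamiltonian of $n$ rods is that of $n-1$ rods plus

$$
-\frac1{2\mu}\partial_\xi^2+\frac\mu2\xi^2,
$$

with the constraint $s=\xi-Z_{n-1}-a>0$. Dropping the kinetic energy of $\xi$ gives

$$
e_n\ge e_{n-1}+\frac{z_n^2}{2\mu}.
$$

For an upper bound take the trial state $\Phi_{n-1}\varphi(s)$, with normalized $\varphi\propto s\,e^{-3s^2/4\sigma^2}$ on $s>0$. It has $\int s^2\varphi^2=\sigma^2$ and $\int\varphi'^2=9/(4\sigma^2)$. Since $s=x_n-x_{n-1}-a$, we have $|\nabla s|^2=2$. The cross term in the kinetic energy vanishes because $\int\varphi\varphi'=0$. Minkowski's inequality for the potential energy now gives

$$
e_n\le e_{n-1}+\frac9{4\sigma^2}+\frac\mu2(z_{n-1}+a+\sigma)^2 .
$$

The hard cores force $Z_{n-1}\ge a(n-2)/2$, so $z_{n-1}+a\ge an/2$. We compare the two bounds and use $\sqrt{X^2+Y}\le X+Y/(2X)$ to obtain

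$$
\frac{z_n}\mu\le z_{n-1}+a+\sigma+\frac{9}{2a(n-1)\sigma^2}.
$$

With $\sigma^3=9/[a(n-1)]$ this becomes

$$
nz_n\le(n-1)z_{n-1}+(n-1)a+\tfrac32(9/a)^{1/3}(n-1)^{2/3}.
$$

Summing over $n$ and using $\sum_{m<N}m^{2/3}\le\frac35N^{5/3}$, we find

$$
z_N\le\tfrac a2(N-1)+\tfrac9{10}(9/a)^{1/3}N^{2/3}.
$$

Reflection symmetry of the ground state gives

$$
\sum_l\langle s_l\rangle=2\langle Z_N\rangle-(N-1)a\le\tfrac95(9/a)^{1/3}N^{2/3}.
$$

Inserting this in (20) proves (21), because $\frac{18}5\,9^{1/3}<7.5$. ∎

The parabolic chain was proposed by Levinsen *et al.* [8] as an approximation for contact forces, where it is already inexact for four particles. Theorem 2 shows that for finite-range cores it becomes exact, up to the ends of the chain. This happens both for $a\to\infty$ at fixed $N$ and for $N\to\infty$ at any fixed $a>0$, with $V\to\infty$ taken first.

Since $1-\eta\Pi_k\ge0$, every $\lambda_j$ lies between the corresponding eigenvalue of the chain with couplings $\frac a2k(N-k)$ and $1+\theta$ times that value. For spinless particles,

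$$
\frac{aN(N^2-1)}6\le\lim_{V\to\infty}\sqrt V\sinh(2a\sqrt V)\,(E_F-E_B)\le(1+\theta)\,\frac{aN(N^2-1)}6.\tag{22}
$$

For bosons with one flipped spin, the parabolic chain has the discrete Chebyshev polynomials as eigenvectors [8]. Its eigenvalues are $\frac a2n(n+1)$, with $n=0,\dots,N-1$. By the theorem of Caputo, Liggett and Richthammer [16], a sum of terms $1-\Pi$ with positive weights on a connected graph has the same lowest non-zero eigenvalue on all permutations as in the one-flip sector. The spin gap of bosons with any $\nu\ge2$ is therefore asymptotically

$$
\frac{a}{\sqrt V\sinh(2a\sqrt V)},
$$

up to a factor between $1$ and $1+\theta$. This leading value does not depend on $N$.

## Single-particle quantities

For two particles with $a\gtrsim2$, the bosonic and fermionic density matrices calculated in [2] appear identical. Occupations in crystals of more particles have been studied for smooth forces within the harmonic approximation [17], which does not apply to a hard core. We now give a bound for all $N$.

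Consider the hard-rod state $\Phi c$ with any spin vector $c$ and either statistics. Let $\Gamma$ be its single-particle density matrix, traced over spin and normalized to one. For ordered positions $u=(u_1<\dots<u_{N-1})$ of the other particles, define

$$
A_j(x;u)=\Phi(u_1,\dots,u_{j-1},x,u_j,\dots,u_{N-1}),
$$

with $\Phi=0$ outside $\mathcal D$. Each $A_j$ is the kernel of an operator of unit Hilbert–Schmidt norm. Splitting the integral over $u$ according to the rank of $x$ gives

$$
\Gamma=\frac1N\sum_{j,l=1}^N\gamma_{jl}\,A_jA_l^\dagger.\tag{23}
$$

The coefficients are overlaps of permuted spin vectors, multiplied by signs, so $\gamma_{jj}=1$ and $|\gamma_{jl}|\le1$. For spinless particles $\gamma_{jl}=\eta^{j-l}$. The diagonal part $\bar\Gamma=N^{-1}\sum_jA_jA_j^\dagger$ describes distinguishable rods kept in a fixed order.

**Theorem 3.** *For all $N\ge2$ and $a>0$, and for every spin state and either statistics,*

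$$
\|\Gamma-\bar\Gamma\|_1\le\frac2{e^{a^2/4}-1},\tag{24}
$$

*where $\|\cdot\|_1$ is the trace norm. For spinless bosons and fermions,*

$$
0<\|\Gamma_B-\Gamma_F\|_1\le\frac2{\sinh(a^2/4)}.\tag{25}
$$

*Proof.* We use two results of Brascamp and Lieb [18]:

- If $U$ is convex, the ground state of $-\frac12\Delta+\frac12|x|^2+U$ is $e^{-|x|^2/2}$ times a log-concave function.
- For a probability density equal to $e^{-|x|^2}$ times a log-concave function, the variance of $v\cdot x$ is at most $|v|^2/2$.

The first result applies to $\Phi$, by taking $U=m\operatorname{dist}(x,\mathcal D)$ with $m\to\infty$. The second then applies to every density proportional to $\Phi^2e^{tv\cdot x}$. It bounds the second derivative of $\ln\langle e^{tv\cdot x}\rangle$ in $t$, and two integrations give

$$
\langle e^{v\cdot x}\rangle\le e^{v\cdot\langle x\rangle+|v|^2/4}.\tag{26}
$$

For $j<l$ put $n=l-j$ and $Y=u_j+\dots+u_{l-1}$. In terms of the ordered arguments of $\Phi$, this sum is $x_{j+1}+\dots+x_l$ in $A_j$ and $x_j+\dots+x_{l-1}$ in $A_l$. The trace norm of a product is at most the product of the Hilbert–Schmidt norms. Hence, by (26), for $t>0$,

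$$
\|A_jA_l^\dagger\|_1\le\|A_je^{-tY}\|_{\rm HS}\,\|A_le^{tY}\|_{\rm HS}\le e^{-t\langle x_l-x_j\rangle+nt^2}.
$$

Since $x_l-x_j\ge na$, the choice $t=a/2$ gives

$$
\|A_jA_l^\dagger\|_1\le e^{-|j-l|a^2/4}.
$$

Summing over $j\ne l$ in (23) proves (24).

In $\Gamma_B-\Gamma_F$ only the terms with odd $j-l$ survive, each with weight $2/N$. Their total norm is at most $4\sum_{n\ \rm odd}e^{-na^2/4}=2/\sinh(a^2/4)$. All these terms have non-negative kernels, and $A_1A_2^\dagger\ne0$ because $\Phi>0$ in $\mathcal D$. The difference therefore never vanishes. ∎

The two density matrices are thus never exactly equal, but they approach each other at least at a Gaussian rate that does not deteriorate with $N$. The trace norm also bounds the $L^1$ distance between the momentum distributions and the summed differences of the ordered occupations. By Lemma 1, the upper bounds hold for soft cores up to a term that vanishes as $V\to\infty$.

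## Summary

We have extended the Bose–Fermi degeneracy and the crystallization of the two-particle soft-core model to any number of particles. For strong repulsion, the splitting of each non-degenerate hard-rod level is given by a Heisenberg chain, and that of a degenerate level by its matrix version. Each coupling is the product of a two-body length, $(a_--a_+)/2$, and the force between two neighboring rods. This law holds from the contact limit to the close-packed crystal. In a harmonic trap the ground-state couplings become parabolic as $Na^4$ grows, and the single-particle density matrix loses its dependence on statistics as $a$ grows.

Theorems 2 and 3 are explicit inequalities for the hard-rod state, valid for all $N$ and $a$. Theorem 1 is asymptotic at fixed $N$, and we have not determined the rate at which its relative error vanishes. It does not give the spectrum at moderate $V$, where particles may form clusters. It also does not cover an algebraic tail that grows together with the core, as for Rydberg-dressed atoms, although a fixed bounded continuous tail can be included in $W$.
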